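\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\hyp{\mathbf H}
\newcommand\MCG{\mathit{MCG}}
\DeclareMathOperator\Cd{Confdim}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\Ext{Ext}

\begin{document}

\title{A conformal dimension gap for surface group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a closed, oriented surface of genus at least $2$, and let $1\to\pi_1(S)\to\Gamma\to G\to1$ be a word hyperbolic extension. If $G$ is infinite and free, then $\partial\Gamma$ has topological dimension $2$. We determine when its conformal dimension is $2$: among all such extensions, this happens exactly when $G$ is virtually $\Z$. More generally, in a hyperbolic group of conformal dimension at most $2$, the normalizer of a surface subgroup is a virtually cyclic extension of that subgroup. The proof shows that the first $\ell^p$--cohomology of $\Gamma$ still vanishes for $p$ slightly larger than $2$ once the monodromy contains two independent pseudo-Anosov classes. We also prove that the conformal dimension is at least one plus the critical exponent of $G$ in Teichm\"uller space.
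\end{abstract}

\section{Introduction}

\subsection{Conformal dimension}

The boundary of a word hyperbolic group $\Gamma$ carries a canonical quasisymmetry class of metrics. The \emph{conformal dimension} $\Cd\partial\Gamma$ is the infimum of the numbers $Q$ for which this class contains an Ahlfors $Q$--regular metric. It is a quasi-isometry invariant, due to Pansu \cite{Pa1} and in this form to Bourdon and Pajot \cite{BP}. See \cite{MT} for a survey.

Conformal dimension is at least the topological dimension $n$, and one would like to know when the two agree. If the class contains an Ahlfors $n$--regular metric with $n\ge1$, then the boundary is a round sphere, by a theorem of Bonk and Kleiner \cite{BK}. But the infimum can equal $n$ without being attained. For $n=1$ this is common. Carrasco and Mackay \cite{CM} show that a hyperbolic group obtained by gluing surface groups along cyclic subgroups has conformal dimension $1$.

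One dimension higher, the natural experiment is to glue hyperbolic $3$--manifold groups along surface subgroups. Gluing two of them along a common fiber gives a group $\pi_1(S)\rtimes F_2$. Mosher \cite{Mo} found word hyperbolic groups of this form, and Farb and Mosher \cite{FM} characterized them. They have cohomological dimension $3$, so their boundaries have topological dimension $2$ by \cite{BM}. Do these boundaries have conformal dimension $2$? We know of no earlier result deciding this for a single such group. We show that they never do.

\subsection{Surface group extensions}

Throughout, $S$ is a closed, oriented surface of genus at least $2$, and $\MCG=\mathrm{Out}(\pi_1S)$. For $G<\MCG$, let $\Gamma_G$ be the preimage of $G$ in $\mathrm{Aut}(\pi_1S)$. It is an extension of $G$ with kernel $\pi_1(S)$.

\begin{theorem}[Dimension gap]\label{gap}
Let $1\to\pi_1(S)\to\Gamma\to G\to1$ be exact, with $\Gamma$ word hyperbolic. If $G$ is virtually $\Z$, then $\Cd\partial\Gamma=2$. If $G$ is not virtually cyclic, then $\Cd\partial\Gamma>2$.
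\end{theorem}

The first statement is a consequence of Thurston's hyperbolization theorem. The content of the second is the strict inequality. It comes from a vanishing theorem which does not assume that the extension is hyperbolic.

\begin{theorem}[Vanishing past the exponent two]\label{vanish}
Let $G<\MCG$ be finitely generated and contain two independent pseudo-Anosov elements. Then there is $p_0>2$ such that $\ell^pH^1(\Gamma_G)=0$ for $2<p\le p_0$.
\end{theorem}

For an infinite cyclic pseudo-Anosov group $G$ the cohomology is nonzero for every $p>2$, by Pansu's computation for $\hyp^3$ \cite{Pa2}. So $3$--manifold subgroups alone do not give vanishing at any $p>2$. These two theorems are proved in Section~\ref{secvanish}.

Our other lower bound is explic in the monodromy. When the extension is hyperbolic, $G\to\MCG$ has finite kernel and convex cocompact image \cite[Theorem 1.2]{FM}. Let $\delta(G)$ be the exponent of convergence of $\sum_{g\in G}e^{-s\,d(X,gX)}$. Here $X$ is a point of Teichm\"uller space, and $d=\frac12\log K$ is the Teichm\"uller metric.

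\begin{theorem}[Growth bounds dimension]\label{growth}
For a word hyperbolic extension as in Theorem~\ref{gap}, $\Cd\partial\Gamma\ge1+\delta(G)$.
\end{theorem}

This is proved in Section~\ref{secgrowth}. It implies, for example, that a closed real hyperbolic $n$--manifold which is a bundle with fiber $S$ must have $\delta(G)\le n-2$.

\subsection{An application}

Theorem~\ref{vanish} restricts the subgroups of every hyperbolic group of small conformal dimension. No quasiconvexity is assumed in the following statement.

\begin{theorem}[Surface subgroups have small normalizers]\label{normalizer}
Let $\Gamma$ be a word hyperbolic group with $\Cd\partial\Gamma\le2$.
\begin{enumerate}
\item If $N<\Gamma$ is isomorphic to $\pi_1(S)$, with normalizer $\mathrm{Norm}(N)$, then $\mathrm{Norm}(N)/N$ is virtually cyclic.
\item If $H\lhd\Gamma$ is word hyperbolic and not virtually free, then $\Gamma/H$ is virtually cyclic.
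\end{enumerate}
\end{theorem}

\subsection{Some questions}

Our results are lower bounds. They do not give the exact conformal dimension of any $\Gamma_G$ with $G$ non-elementary, and the number $p_0$ depends on $G$.

\begin{question}
Let $\phi,\psi$ be independent pseudo-Anosov classes. Does $\Cd\partial\Gamma_{\langle\phi^k,\psi^k\rangle}$ tend to $2$ as $k\to\infty$?
\end{question}

The proof uses the geometry of $\hyp^3$, and so it says nothing about free kernels.

\begin{question}
Does every word hyperbolic group $F_m\rtimes F_n$ with $m,n\ge2$ have conformal dimension greater than $2$?
\end{question}

\subsection{Sketches of proofs}

Let $\Lambda<\Gamma_G$ be the fundamental group of a pseudo-Anosov mapping torus, so that $\Lambda$ is a lattice acting on $\hyp^3$. A function $u$ on $\Lambda$ with $\ell^p$ gradient has boundary values in a Besov space on $\R^2$ of smoothness $2/p$. As $p$ decreases to $2$ the smoothness tends to $1$, and almost all of the energy then sits at places and scales where the boundary function is nearly affine. This is the phenomenon of Bourgain, Brezis and Mironescu \cite{BBM}. We quantify it using the heat flow and uniform convexity, an approach to affine approximation found in Hyt\"onen and Naor \cite{HN}.

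A nonconstant affine function distinguishes the two ends of some translate of \emph{every} geodesic. It follows that for $p$ near $2$, the $p$th power of the norm of $u(\cdot\,g)-u$ is at least proportional to the displacement of $g$. This holds for every $g\in\Lambda$ in a range of displacements which grows without bound as $p\to2$. For fixed $p$, cocycles of this kind on the ambient Lie group are known to be proper \cite{CTV}. What we need, and what requires $p$ near $2$, is a bound on the lattice which is uniform in both $u$ and $g$.

The subgroup $\Lambda$ is strongly distorted in $\Gamma_G$. So for a function defined on all of $\Gamma_G$, the same norm is much smaller for a suitable $g$. To compare the two estimates one must control the energy on $\Gamma_G$ by the energy along cosets of $\Lambda$. This uses the normal subgroup $\pi_1(S)$, in the manner of the vanishing theorems of \cite{BMV}.

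Theorem~\ref{growth} is a length--area argument of the kind introduced in \cite{Pa1}. It is applied to one closed curve, drawn in every fiber.

\section{Background}

\subsection{Functions of finite energy}

Let $\Gamma$ have a finite symmetric generating set $A$, with word length $|g|_\Gamma$. For $u\colon\Gamma\to\R$ and $g\in\Gamma$, put
\[
\partial_gu(x)=u(xg)-u(x),\qquad \|du\|_p^p=\sum_{a\in A}\|\partial_au\|_p^p .
\]
Let $D_p(\Gamma)$ be the space of functions with $\|du\|_p<\infty$. The triangle inequality gives
\begin{equation}\label{triangle}
\|\partial_gu\|_p\le|g|_\Gamma\,\|du\|_p .
\end{equation}
In particular, functions in $D_p(\Gamma)$ restrict to functions in $D_p$ of any finitely generated subgroup. Define
\[
\ell^pH^1(\Gamma)=D_p(\Gamma)/(\ell^p(\Gamma)+\R),\qquad
[u]=\inf_{h\in\ell^p(\Gamma)}\|d(u+h)\|_p .
\]

Suppose that $\Gamma$ is nonamenable. Apply the linear isoperimetric inequality to $|h|^p$ and use H\"older's inequality. This gives a constant $C$ such that
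\begin{equation}\label{iso}
\|h\|_p\le C\|dh\|_p\qquad\text{for all }h\in\ell^p(\Gamma),\ 2\le p\le3 .
\end{equation}
Thus $d(\ell^p(\Gamma))$ is a closed subspace of a reflexive space, and the infimum defining $[u]$ is attained. Consequently $[u]=0$ if and only if $u\in\ell^p(\Gamma)+\R$.

\subsection{Hyperbolic groups}

We use conformal dimension only through the following result.

\begin{fact}[\cite{BP}, see also \cite{BKl}]\label{separate}
Let $\Gamma$ be a non-elementary hyperbolic group and let $p>\Cd\partial\Gamma$. Then the continuous functions on $\Gamma\cup\partial\Gamma$ whose restrictions to $\Gamma$ lie in $D_p(\Gamma)$ separate the points of $\partial\Gamma$.
\end{fact}

The next lemma is standard. We include the proof.

\begin{lemma}[Distortion]\label{distortion}
Let $\Lambda$ be a finitely generated subgroup of infinite index in a hyperbolic group $\Gamma$. If $\Lambda$ contains an infinite normal subgroup of $\Gamma$, then $|g|_\Lambda/|g|_\Gamma^3$ is unbounded on $\Lambda-\{1\}$.
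\end{lemma}

\begin{proof}
An infinite normal subgroup has limit set $\partial\Gamma$, and a quasiconvex subgroup with that limit set has finite index \cite{KS}. So $\Lambda$ is not quasiconvex.

Suppose that $|g|_\Lambda\le C|g|_\Gamma^3$ for all $g\in\Lambda$. We may assume that the generators of $\Gamma$ include those of $\Lambda$. Take a geodesic of $\Gamma$ with endpoints in $\Lambda$, and let $x$ be a point of it at maximal distance $D$ from $\Lambda$. Let $y,y'$ be the points at distance $2D$ from $x$ on either side, or the endpoints if those come first. Choose points $h,h'\in\Lambda$ nearest to $y,y'$. Join $y$ to $h$ by a geodesic, $h$ to $h'$ by a geodesic of $\Lambda$, and $h'$ to $y'$ by a geodesic. The resulting path has length at most $2D+C(6D)^3$, and it stays at distance at least $D-1$ from $x$. By \cite[III.H.1.6], $D$ is bounded by an affine function of the logarithm of this length. So $D$ is uniformly bounded and $\Lambda$ is quasiconvex, a contradiction.
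\end{proof}

\subsection{Mapping classes}

Two pseudo-Anosov classes are \emph{independent} if they have no common fixed point in the Thurston boundary. We need three known results.

\begin{fact}\label{mcg}\leavevmode
\begin{enumerate}
\item If $\phi$ is an orientation preserving pseudo-Anosov class, then $\Gamma_{\langle\phi\rangle}$ is isomorphic to a torsion free cocompact lattice in $\mathrm{PSL}_2(\mathbf C)$ (Thurston; see \cite{Ot}).
\item If $\phi,\psi$ are independent pseudo-Anosov classes and $k$ is large, then $\phi^k,\psi^k$ freely generate a free group $F$, and $\Gamma_F$ is word hyperbolic (\cite{Mo}; see also \cite[Theorems 1.3, 1.4]{FM}).
\item $\MCG$ is virtually torsion free. A subgroup containing a pseudo-Anosov class is virtually cyclic or contains two independent pseudo-Anosov classes \cite{Iv}.
\end{enumerate}
\end{fact}

\section{Finite energy detects distance near the exponent two}\label{secmain}

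In this section $\Lambda<\mathrm{PSL}_2(\mathbf C)$ is a torsion free cocompact lattice, with a fixed finite generating set and a base point $o\in\hyp^3$. Fix $D$ so that the closed balls $B(\lambda o,D)$, $\lambda\in\Lambda$, cover $\hyp^3$.

\begin{proposition}[Uniform properness]\label{proper}
There is a constant $C_0$ with the following property. Let $2<p\le3$, let $g\in\Lambda$, and put $M=d(o,go)$. If $M\ge C_0$ and $(p-2)M^2\le1/C_0$, then every $u\in D_p(\Lambda)$ satisfies
\[
M\,[u]^p\le C_0\left(\|\partial_gu\|_p^p+\|du\|_p^p\right).
\]
\end{proposition}

\paragraph{Notation} We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $\Lambda$, its generators and $o$. A subscript indicates any further dependence. Constants never depend on $p\in(2,3]$, on $u$ or on $g$. We use the upper half space model, with points $z=(x,t)\in\R^2\times(0,\infty)$ and volume element $d\mathrm{vol}=t^{-3}dx\,dt$. The symbols $\nabla$ and $\nabla_x$ denote the Euclidean gradients in $(x,t)$ and in $x$. The hyperbolic gradient of a function $U$ thus has length $t|\nabla U|$. We write $U_t$ for the function $U(\cdot,t)$ on $\R^2$.

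\subsection{The heat extension}

For a smooth function $U$ on $\hyp^3$, put
\[
V=\nabla_xU,\qquad P=t|V|,\qquad Z=t|\partial_tU|+t^2|\nabla V|,\qquad
Z_R(z)=\sup_{B(z,R)}Z .
\]
The function $Z$ vanishes identically exactly when $U$ is an affine function of $x$. Integration along a geodesic shows that
\begin{equation}\label{osc}
t\,|V(z')-V(z)|\lesssim_R Z_R(z)\qquad\text{for }z=(x,t),\ z'\in B(z,R).
\end{equation}

\begin{lemma}[Almost affine representatives]\label{heat}
For each $u\in D_p(\Lambda)$ there is a smooth function $U$ on $\hyp^3$ with $E=\int P^p\,d\mathrm{vol}<\infty$ such that, writing $\tilde u(\lambda)=U(\lambda o)$:
\begin{enumerate}
\item $\sum_\lambda Z_R(\lambda o)^p\lesssim_R(p-2)E$ for every $R>0$.
\item $E\lesssim\sum_\lambda P(\lambda o)^p+(p-2)E$.
\item $\|\tilde u-u\|_p\lesssim\|du\|_p$ and $[u]^p\lesssim E$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction of $U$.} Fix a smooth, compactly supported function $\rho\ge0$ with $\sum_\lambda\rho(\lambda^{-1}z)=1$, and put $v(z)=\sum_\lambda u(\lambda)\rho(\lambda^{-1}z)$. Then
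\begin{equation}\label{smooth}
\int_0^\infty t^{p-3}\|(\nabla v)_t\|_p^p\,dt+\sum_\lambda\sup_{B(\lambda o,1)}|v-u(\lambda)|^p\lesssim\|du\|_p^p .
\end{equation}
By H\"older's inequality, $\int_0^t\|(\partial_tv)_s\|_p\,ds<\infty$ for each $t$. So $v_t$ has a limit $f$ as $t\to0$, with $f-v_t\in L^p(\R^2)$. Hardy's inequality gives
\begin{equation}\label{hardy}
\int_0^\infty t^{-3}\|f-v_t\|_p^p\,dt\le\Bigl(\frac p2\Bigr)^p\int_0^\infty t^{p-3}\|(\partial_tv)_t\|_p^p\,dt\lesssim\|du\|_p^p .
\end{equation}
The hyperbolic gradient of $v$ is bounded, so $v_1$ grows at most logarithmically. We may therefore define
\[
U_t=K_t*f,\qquad K_t(x)=(4\pi t^2)^{-1}e^{-|x|^2/4t^2}.
\]
Note that $\partial_tU=2t\Delta_xU$, and that $U_t=K_{\sqrt{t^2-s^2}}*U_s$ for $s<t$. We have
\begin{align*}
U_t-v_t&=K_t*(f-v_t)+(K_t*v_t-v_t),\\
tV_t&=t(\nabla_xK_t)*(f-v_t)+tK_t*\nabla_xv_t .
\end{align*}
Both right hand sides have $L^p$ norm $\lesssim\|f-v_t\|_p+t\|\nabla_xv_t\|_p$. Hence \eqref{smooth} and \eqref{hardy} give
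\begin{equation}\label{close}
E+\int|U-v|^p\,d\mathrm{vol}\lesssim\|du\|_p^p .
\end{equation}

\emph{The Hessian is small.} Let $Y=\nabla_xV$ and $m(t)=\|V_t\|_p^p$, so that $E=\int_0^\infty t^{p-3}m(t)\,dt$. The function $m$ is nonincreasing, and hence finite everywhere. For $a,b\in\R^2$, Clarkson's inequality and convexity give
\[
|b|^p\ge|a|^p+p|a|^{p-2}a\cdot(b-a)+2^{1-p}|b-a|^p .
\]
Put $k=K_{\sqrt3t/2}$, so that $V_t=k*V_{t/2}$. Take $a=V_t(x)$ and $b=V_{t/2}(x-y)$, and integrate against $k(y)\,dy\,dx$. The linear term drops out, leaving
\[
\iint k(y)\,|V_{t/2}(x-y)-V_t(x)|^p\,dy\,dx\le4\bigl(m(t/2)-m(t)\bigr).
\]
Since $\nabla_xk$ has integral zero,
\[
Y_t(x)=\int\nabla_xk(y)\otimes\bigl(V_{t/2}(x-y)-V_t(x)\bigr)\,dy .
\]
Also $|\nabla_xk(y)|\lesssim t^{-2}|y|\,k(y)$. H\"older's inequality for the measure $k(y)\,dy$ now shows that $t^p\|Y_t\|_p^p\lesssim m(t/2)-m(t)$. Multiplying by $t^{p-3}$ and integrating, we obtain
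\begin{equation}\label{hessian}
\int_0^\infty t^{2p-3}\|Y_t\|_p^p\,dt\lesssim(2^{p-2}-1)E\lesssim(p-2)E .
\end{equation}

\emph{Proof of (1).} The heat equation gives $Z\lesssim t^2|Y|+t^3|\nabla_xY|$. Let $z=(x,t)$ and $z'=(x',t')\in B(z,R)$. Then $e^{-R}t\le t'\le e^Rt$ and $|x-x'|\le e^Rt$. Put $s=e^{-R}t/2$. We have $Y_{t'}=K_r*Y_s$ for some $r\in[s,e^Rt]$, and for all such $r$ and all $y\in\R^2$,
\[
K_r(x'-y)+t\,|\nabla_xK_r(x'-y)|\lesssim_R K_{2e^Rt}(x-y).
\]
Therefore $Z_R(x,t)\lesssim_Rt^2\,(K_{2e^Rt}*|Y_s|)(x)$. Young's inequality and \eqref{hessian} give $\int Z_R^p\,d\mathrm{vol}\lesssim_R(p-2)E$. Finally, $Z_R(\lambda o)\le Z_{R+1}(z)$ for $z\in B(\lambda o,1)$, and these balls have bounded overlap. This proves (1).

\emph{Proof of (2).} By \eqref{osc}, $P\lesssim P(\lambda o)+Z_D(\lambda o)$ on $B(\lambda o,D)$. Integrate the $p$th power, sum over $\lambda$ and use (1).

\emph{Proof of (3).} By \eqref{osc}, $P(\lambda o)\lesssim P(z)+Z_1(\lambda o)$ for $z\in B(\lambda o,1)$. So $\sum_\lambda P(\lambda o)^p\lesssim E$. Since $t|\nabla U|\le P+Z$, it follows from \eqref{osc} and (1) that
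\begin{equation}\label{grad}
\sum_\lambda\sup_{B(\lambda o,R)}(t|\nabla U|)^p\lesssim_RE .
\end{equation}
In particular $\|d\tilde u\|_p^p\lesssim E$. For $z\in B(\lambda o,1)$ we have
\[
|\tilde u(\lambda)-u(\lambda)|\le\sup_{B(\lambda o,1)}t|\nabla U|+|U(z)-v(z)|+|v(z)-u(\lambda)| .
\]
Average the $p$th power over the ball and sum over $\lambda$. By \eqref{smooth}, \eqref{close} and \eqref{grad}, we get $\|\tilde u-u\|_p\lesssim\|du\|_p$. Thus $\tilde u-u\in\ell^p(\Lambda)$, and so $[u]^p\le\|d\tilde u\|_p^p\lesssim E$.
\end{proof}

\subsection{Geodesics and their summits}

A geodesic line which is not vertical has a unit speed parameterization
\[
\gamma(s)=(x_0+r\tanh(s)\,e,\ r\sech s),
\]
where $e\in\R^2$ is a unit vector. We call $\gamma(0)$ its \emph{summit}, $r$ its \emph{radius} and $\pm e$ its \emph{direction}.

\begin{lemma}\label{summit}
Let $U$ be smooth, let $\gamma$ be as above, and let $s_1\le-1$ and $s_2\ge1$. Then
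\[
r\,|V(\gamma(0))\cdot e|\le|U(\gamma(s_2))-U(\gamma(s_1))|+2\int_{s_1}^{s_2}Z(\gamma(s))\,ds .
\]
\end{lemma}

\begin{proof}
The derivative of $U\circ\gamma$ differs from $r\sech^2(s)\,V(\gamma(s))\cdot e$ by at most $Z(\gamma(s))$. For $s\ge0$,
\[
r\,|V(\gamma(s))-V(\gamma(0))|\le\int_0^sZ(\gamma(\sigma))\cosh\sigma\,d\sigma .
\]
Since $\cosh\sigma\int_\sigma^\infty\sech^2s\,ds=e^{-\sigma}\le1$, replacing $V(\gamma(s))$ by $V(\gamma(0))$ changes the integral over $[0,s_2]$ by at most $\int_0^{s_2}Z$. The same holds on $[s_1,0]$. The term that remains is $r(\tanh s_2-\tanh s_1)\,V(\gamma(0))\cdot e$, and $\tanh s_2-\tanh s_1>1$.
\end{proof}

The next lemma says that a bounded element of the lattice can turn any geodesic so that a given affine function distinguishes its ends.

\begin{lemma}[Turning a geodesic]\label{turn}
There is $R$ with the following property. Let $\mu\in\Lambda$, let $e\in\R^2$ be a unit vector, and let $\ell$ be a geodesic line meeting $B(\mu o,D)$. Then there is $h\in\Lambda$ with $d(\mu o,h\mu o)\le R$ such that $h\ell$ is not vertical, its summit lies in $B(\mu o,R)$, and its direction $e'$ satisfies $|e\cdot e'|\ge1/R$.
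\end{lemma}

\begin{proof}
Identify $\R^2$ with $\mathbf C$. Let $\tau$ be the orientation preserving Euclidean similarity of the half space which takes $\mu o$ to $(0,1)$ and takes $e$ to a positive real vector. Put $\kappa=\tau\mu$ and $\ell_0=\mu^{-1}\ell$. Then $\kappa o=(0,1)$ and $\ell_0$ meets $B(o,D)$. The set $\mathcal K$ of all pairs $(\kappa,\ell_0)$ with these two properties, $\kappa\in\mathrm{PSL}_2(\mathbf C)$, is compact.

Fix a pair in $\mathcal K$. Consider the elements $h_0\in\mathrm{PSL}_2(\mathbf C)$ for which $\kappa h_0\ell_0$ has an endpoint at $\infty$, or has two endpoints with the same real part. They lie in a proper real algebraic subset. By the Borel density theorem \cite{Bo}, some $h_0\in\Lambda$ lies outside this subset. The same $h_0$ works on a compact neighborhood of the pair in $\mathcal K$, and there the summit and direction of $\kappa h_0\ell_0$ vary continuously. Finitely many such neighborhoods cover $\mathcal K$. Now take $h=\mu h_0\mu^{-1}$, and observe that $\tau h\ell=\kappa h_0\ell_0$.
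\end{proof}

\subsection{Proof of Proposition~\ref{proper}}

Take $U$ from Lemma~\ref{heat} and $R$ from Lemma~\ref{turn}. Put $L=2(D+2R)+2$, and assume that $M\ge4L$. Let $\sigma=[o,go]$, and let $\ell$ be the line containing $\sigma$. Choose points $q_1,\dots,q_k$ on $\sigma$, with $M/2L\le k\le M$, which are at distance at least $L$ from each other and from the ends of $\sigma$. Choose $\nu_i\in\Lambda$ with $d(\nu_io,q_i)\le D$.

Consider a pair $(\mu,i)$ with $\mu\in\Lambda$, $1\le i\le k$ and $V(\mu o)\ne0$. The line $\mu\nu_i^{-1}\ell$ meets $B(\mu o,D)$. Apply Lemma~\ref{turn} to this line, with $e$ the unit vector along $V(\mu o)$. With the resulting $h$, put
\[
\lambda=\lambda(\mu,i)=h\mu\nu_i^{-1}.
\]
The summit $T$ of $\lambda\ell$ lies within $R$ of $\mu o$. The point $\lambda q_i$ lies within $D+R$ of $\mu o$. So $d(T,\lambda q_i)\le D+2R$.

This has two consequences. First, $T$ lies on $\lambda\sigma$, at distance at least $1$ from its ends. Second, $\lambda$ determines $T$, which determines $i$ and leaves boundedly many choices for $\mu$. Thus the map $(\mu,i)\mapsto\lambda$ is boundedly finite-to-one, with a bound independent of $g$.

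Let $r$ and $e'$ be the radius and direction of $\lambda\ell$. The number $r$ is comparable to the $t$--coordinate of $\mu o$. By \eqref{osc} and Lemma~\ref{summit},
\begin{align}
P(\mu o)\lesssim r\,|V(\mu o)\cdot e'|
&\lesssim r\,|V(T)\cdot e'|+Z_R(\mu o)\notag\\
&\lesssim|\partial_g\tilde u(\lambda)|+\int_{\lambda\sigma}Z+Z_R(\mu o).\label{pointwise}
\end{align}

To estimate the middle term, cut $\sigma$ into $\lceil M\rceil$ pieces of length at most $1$. The $j$th piece lies in a ball $B(\eta_jo,D+1)$ with $\eta_j\in\Lambda$. So $\int_{\lambda\sigma}Z\le\sum_jZ_{D+1}(\lambda\eta_jo)$ for every $\lambda\in\Lambda$. By Minkowski's inequality and Lemma~\ref{heat}(1),
\[
\sum_{\lambda\in\Lambda}\Bigl(\int_{\lambda\sigma}Z\Bigr)^p\lesssim M^p(p-2)E .
\]
Now sum the $p$th power of \eqref{pointwise} over all pairs $(\mu,i)$:
\[
k\sum_\mu P(\mu o)^p\lesssim\|\partial_g\tilde u\|_p^p+M^p(p-2)E+k(p-2)E .
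\]
By Lemma~\ref{heat}(2), and since $p\le3$, this gives
\[
ME\lesssim\|\partial_g\tilde u\|_p^p+(p-2)M^2\cdot ME .
\]
Because $E$ is finite, the last term can be absorbed once $(p-2)M^2$ is below a fixed constant. Lemma~\ref{heat}(3) gives $[u]^p\lesssim E$ and $\|\partial_g\tilde u\|_p\lesssim\|\partial_gu\|_p+\|du\|_p$. The proposition follows. \qed

\section{Distortion implies vanishing}\label{secvanish}

\subsection{Lattices containing a normal subgroup}

\begin{proposition}\label{general}
Let $N<\Lambda<\Gamma$ be finitely generated groups. Suppose that $N$ is nonamenable and normal in $\Gamma$, and that $\Lambda$ is a torsion free cocompact lattice in $\mathrm{PSL}_2(\mathbf C)$. If $|g|_\Lambda/|g|_\Gamma^3$ is unbounded on $\Lambda-\{1\}$, then there is $p_0>2$ such that $\ell^pH^1(\Gamma)=0$ for $2<p\le p_0$.
\end{proposition}

\begin{proof}
Choose finite symmetric generating sets $A_N\subset A_\Lambda\subset A_\Gamma$. Let $2<p\le3$ and $u\in D_p(\Gamma)$. For $x\in\Gamma$, define $u_x\in D_p(\Lambda)$ by $u_x(\lambda)=u(x\lambda)$. The number $[u_x]$ depends only on the coset $x\Lambda$. Put
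\[
\Theta=\sum_{x\Lambda\in\Gamma/\Lambda}[u_x]^p\le\|du\|_p^p .
\]
Adding an element of $\ell^p(\Gamma)$ to $u$ does not change $\Theta$. We may therefore assume that $\|du\|_p=[u]$.

We claim that
\begin{equation}\label{cosets}
[u]^p\le C_1\Theta,
\end{equation}
with $C_1$ independent of $u$ and $p$. On each coset $x\Lambda$, choose a function $h_x\in\ell^p(\Lambda)$ realizing $[u_x]$. By \eqref{iso}, $\|h_x\|_p\le C\|dh_x\|_p\le2C\|du_x\|_p$. So these functions fit together to form $h\in\ell^p(\Gamma)$. The function $v=u+h$ satisfies $\sum_{b\in A_\Lambda}\|\partial_bv\|_p^p=\Theta$.

Let $a\in A_\Gamma$. The function $w=\partial_av$ lies in $\ell^p(\Gamma)$. For $n\in A_N$,
\[
\partial_nw(x)=\partial_{a^{-1}na}v(xa)-\partial_nv(x).
\]
The finitely many elements $a^{-1}na$ lie in $N$, and hence in $\Lambda$. So \eqref{triangle}, applied on each coset of $\Lambda$, bounds $\|\partial_nw\|_p^p$ by a constant times $\Theta$. Then \eqref{iso}, applied on each coset of $N$, bounds $\|w\|_p^p$ by a constant times $\Theta$. Summing over $a$ bounds $\|dv\|_p^p$, and this proves \eqref{cosets}.

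Word length in $\Lambda$ is comparable to displacement in $\hyp^3$. We can therefore fix $g\in\Lambda$ such that $M=d(o,go)$ satisfies
\[
M\ge C_0\qquad\text{and}\qquad M>2C_0C_1|g|_\Gamma^3 .
\]
Choose $p_0\in(2,3]$ with $(p_0-2)M^2\le1/C_0$, and let $p\le p_0$. Apply Proposition~\ref{proper} to each $u_x$ and sum over the cosets. Using \eqref{triangle} and \eqref{cosets}, we get
\[
M\Theta\le C_0\left(\|\partial_gu\|_p^p+\|du\|_p^p\right)\le2C_0|g|_\Gamma^3\,[u]^p\le2C_0C_1|g|_\Gamma^3\,\Theta .
\]
So $\Theta=0$. By \eqref{cosets}, $[u]=0$, and hence $u\in\ell^p(\Gamma)+\R$.
\end{proof}

\subsection{Proof of Theorem~\ref{vanish}}

By Fact~\ref{mcg}(2), $G$ contains a free group $F=\langle\phi,\psi\rangle$ of rank two, generated by orientation preserving pseudo-Anosov classes, such that $\Gamma_F$ is hyperbolic. Let $N=\pi_1(S)$ and $\Lambda=\Gamma_{\langle\phi\rangle}$. The group $\Lambda$ is a lattice by Fact~\ref{mcg}(1). It has infinite index in $\Gamma_F$ and contains $N$. By Lemma~\ref{distortion}, $|g|_\Lambda/|g|_{\Gamma_F}^3$ is unbounded. Since $|g|_{\Gamma_G}$ is at most a constant times $|g|_{\Gamma_F}$, Proposition~\ref{general} applies to $N<\Lambda<\Gamma_G$. \qed

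\subsection{Proofs of Theorems~\ref{normalizer} and~\ref{gap}}

\begin{proof}[Proof of Theorem~\ref{normalizer}]
(1) Suppose that $\mathrm{Norm}(N)/N$ is not virtually cyclic. The centralizer of $N$ in $\Gamma$ is finite, so the map $\mathrm{Norm}(N)/N\to\MCG$ has finite kernel. Every infinite order element of its image is pseudo-Anosov. Indeed, otherwise a power would fix a nontrivial conjugacy class in $N$, and $\Gamma$ would contain $\Z^2$. By Fact~\ref{mcg}, the image contains a free group $F$ generated by two independent pseudo-Anosov classes. Lifting the two generators to $\mathrm{Norm}(N)$ gives a copy of $\Gamma_F$ in $\Gamma$ which contains $N$.

Take $p=p_0>2$ from Theorem~\ref{vanish} applied to $F$. Let $c\in N$ be nontrivial, with fixed points $c^\pm\in\partial\Gamma$. By Fact~\ref{separate} there is a continuous function $u$ on $\Gamma\cup\partial\Gamma$, lying in $D_p(\Gamma)$, with $u(c^+)\ne u(c^-)$. Its restriction to $\Gamma_F$ lies in $D_p(\Gamma_F)=\ell^p(\Gamma_F)+\R$. So $u(c^n)$ and $u(c^{-n})$ have the same limit as $n\to\infty$, a contradiction.

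(2) We may assume that $H$ has infinite index. A non-elementary, commensurated, hyperbolic subgroup of infinite index in a hyperbolic group is virtually a free product of closed hyperbolic surface groups and free groups \cite{LMM}. So $H$ has a characteristic subgroup $H_0$ of finite index which is a free product of a free group and finitely many closed orientable hyperbolic surface groups. There is at least one surface factor $N$, because $H$ is not virtually free. Conjugation by $\Gamma$ permutes the finitely many $H_0$--conjugacy classes of surface factors. Hence $\mathrm{Norm}(N)/N$ maps onto a finite index subgroup of $\Gamma/H_0$. By (1), $\Gamma/H_0$ is virtually cyclic, and therefore so is $\Gamma/H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
If $G$ is virtually $\Z$, then $\Gamma$ has a finite index subgroup $\pi_1(S)\rtimes\Z$ with orientation preserving monodromy. The monodromy is pseudo-Anosov, since $\Gamma$ contains no $\Z^2$. By Fact~\ref{mcg}(1), $\partial\Gamma$ is quasisymmetric to the round $2$--sphere, so $\Cd\partial\Gamma=2$. If $G$ is not virtually cyclic, apply Theorem~\ref{normalizer}(1) with $N=\pi_1(S)$.
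\end{proof}

\section{Growth of the monodromy}\label{secgrowth}

In this section we prove Theorem~\ref{growth}. Write $N=\pi_1(S)$, and choose generators of $\Gamma$ which include generators of $N$. Fix a hyperbolic structure $X$ on $S$, and an element $c\in N$ represented by an essential simple closed curve. Let $p>\Cd\partial\Gamma$. We must show that $\delta(G)\le p-1$.

\paragraph{One path in each fiber} For $g\in G$, choose a lift $\gamma_g\in\Gamma$ which minimizes $L_g=|\gamma_g^{-1}c\gamma_g|_N$. Then $L_g$ is the least word length in the conjugacy class $g^{-1}(c)$. It is therefore at most a constant times the hyperbolic length $\ell_X(g^{-1}c)=\ell_{gX}(c)$. By the definition of extremal length and its quasiconformal distortion (see \cite{Ke}),
\[
\ell_{gX}(c)^2\le2\pi|\chi(S)|\Ext_{gX}(c)\le2\pi|\chi(S)|\,e^{2d(X,gX)}\Ext_X(c).
\]
So there is a constant $C$ such that
\begin{equation}\label{length}
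L_g\le Ce^{d(X,gX)}\qquad\text{for all }g\in G.
\end{equation}
The points $\gamma_g$ and $c\gamma_g$ are joined by an embedded edge path $\omega_g$ of length $L_g$ in the coset $\gamma_gN$. These paths are pairwise disjoint.

The group $\langle c\rangle$ acts freely and cocompactly on $(\Gamma\cup\partial\Gamma)-\{c^+,c^-\}$. Let $\Omega$ be a compact subset of this space which meets every orbit. Replacing $\gamma_g$ by $c^n\gamma_g$ does not change $L_g$, so we may assume that every $\gamma_g$ lies in $\Omega$.

\paragraph{Each path carries energy} By Fact~\ref{separate} and compactness, there are $\eta>0$ and continuous functions $u_1,\dots,u_m$ on $\Gamma\cup\partial\Gamma$, all lying in $D_p(\Gamma)$, such that
\[
\max_j|u_j(cz)-u_j(z)|\ge\eta
\]
for all $z$ in a neighborhood of $\Omega\cap\partial\Gamma$. This neighborhood contains $\gamma_g$ for all but finitely many $g$. For those $g$, H\"older's inequality gives
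\[
\eta^pL_g^{1-p}\le\sum_{j=1}^m\ \sum_{[x,y]\text{ an edge of }\omega_g}|u_j(x)-u_j(y)|^p .
\]
Since the paths are disjoint, $\sum_gL_g^{1-p}<\infty$. By \eqref{length}, $\sum_ge^{-(p-1)d(X,gX)}<\infty$. Thus $\delta(G)\le p-1$. \qed

\end{document}
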